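\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Isoperimetric inequality under K\"ahler Ricci flow]
{A short proof of the isoperimetric inequality under K\"ahler Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tian and Zhang's uniform isoperimetric inequality for the
K\"ahler Ricci flow on a Fano manifold, with the best possible constant in the lower
order term. Apart from Perelman's scalar curvature and noncollapsing estimates, the
proof needs only Bochner's formula, the maximum principle and the coarea formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be a compact connected K\"ahler manifold of real dimension $n\ge 2$ with
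$c_1(\M)>0$. This note concerns the normalized K\"ahler Ricci flow
\begin{equation}\label{krf}
\partial_t g_{i\bar j}=-R_{i\bar j}+g_{i\bar j},\qquad t\ge 0.
\end{equation}
As usual, the initial K\"ahler form is cohomologous to its Ricci form, so that the
right hand side is $\partial\bar\partial$-exact and the total volume is constant.

The solution exists for all time by Cao \cite{Ca}. Perelman showed that its scalar
curvature stays bounded and that it does not collapse (see \cite{ST}). Isoperimetric
estimates were obtained by Hamilton \cite{Ha} on the two sphere and by Chen and Wang
\cite{CW} in complex dimension two. Tian and Zhang \cite{TZ} then proved a uniform
isoperimetric inequality in every dimension. They work on a fixed time slice, where no
uniform lower bound for the Ricci curvature is available. Their proof passes through
Moser iteration, Gaussian heat kernel bounds, a Poincar\'e inequality, a gradient bound
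for the Green's function, a weak type estimate for Riesz potentials, and a truncation
argument. Fang and Zheng \cite{FZ} extended the result to the twisted flow. They get the
Poincar\'e inequality directly from Futaki's eigenvalue estimate, and otherwise follow
the same route.

Here we give a proof that needs none of these steps. We let the metric keep moving, and
run the heat equation from the characteristic function of a domain $D$ for a time $r^2$.
The solution $v$ then satisfies $|\nabla v|\le 1/(2r)$ and
$\int v(1-v)\le Cr|\partial D|$. If $v$ equals $1/2$ somewhere, the first bound and
noncollapsing give $\int v(1-v)\ge cr^n$. This contradicts the second bound once
$r^{n-1}$ is a large multiple of $|\partial D|$. So $v$ stays on one side of $1/2$, which
forces $D$ or its complement to have volume at most $Cr^n$.

We use the notation of \cite{TZ}. The Riemannian metric, its volume element and its
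scalar curvature are $g(t)$, $dg(t)$ and $R$, so that \eqref{krf} reads
$\partial_t g=-\Ric+g$. The $g(t)$-ball with center $x$ and radius $r$ is $B(x,r,t)$.
We write $|\cdot|_{g(t)}$ for the volume of a region or the area of a hypersurface, and
put $V=|\M|_{g(0)}$. A \emph{smooth domain} is the interior of a compact
$n$-dimensional submanifold of $\M$ with nonempty smooth boundary. It need not be
connected.

The following is \cite[Theorem 1.1]{TZ}, with the numerical constant there equal to $1$.

\begin{theorem}\label{main}
Let $(\M,g(t))$ be a K\"ahler Ricci flow \eqref{krf}. There is a constant $S_0$,
depending only on $g(0)$, such that
\[
\left[\int_\M |u|^{n/(n-1)}\,dg(t)\right]^{(n-1)/n}
\le S_0\int_\M|\nabla u|\,dg(t)+\frac{1}{|\M|_{g(t)}^{1/n}}\int_\M|u|\,dg(t)
\]
for all $t\ge0$ and $u\in C^\infty(\M)$. Moreover, every smooth domain $D$ satisfies
\begin{equation}\label{iso}
\Big[\min\big\{|D|_{g(t)},\,|\M-D|_{g(t)}\big\}\Big]^{(n-1)/n}
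\le \frac{S_0}{2}\,|\partial D|_{g(t)} .
\end{equation}
\end{theorem}

\noindent\emph{Remark.} Taking $u=1$ shows that the coefficient of $\int_\M|u|\,dg(t)$
cannot be lowered.
\medskip

We use the following two estimates of Perelman. They are proved in \cite{ST} and stated
in this form in \cite[Section 2]{PSSW}.

\medskip
\noindent\emph{Property A. There are positive constants $K$ and $\kappa$, depending only
on $g(0)$, such that for all $x\in\M$ and $t\ge0$,}

1. $|R(x,t)-n|\le 2K$;

2. $|B(x,r,t)|_{g(t)}\ge\kappa r^n$ \emph{whenever} $0<r\le1$.
\medskip

In terms of these constants, we prove the theorem with
\begin{equation}\label{S0}
S_0=2^{n+4}e^{2K}\kappa^{-1}V^{(n-1)/n}.
\end{equation}
The proofs in \cite{TZ,FZ} also start from Property A. In addition they invoke the
diameter bound, the $C^1$ bound for the Ricci potential, the upper bound for volumes of
balls and the uniform $L^2$ Sobolev inequality. None of these appears below.

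Several of the ideas we use have earlier sources. Deriving isoperimetric inequalities
from the heat flow of a characteristic function is due to Varopoulos \cite{Va} and Ledoux
\cite{Le1,Le2}, for a fixed metric with Ricci curvature bounded below. Their arguments
use the symmetry of the heat semigroup together with a heat kernel bound or a spectral
gap. We use an energy identity and the connectedness of $\M$ instead. Looking at the
points where a local average of the characteristic function equals $1/2$ goes back to
Buser \cite{Bu}. The cancellation of the Ricci term in Bochner's formula along a Ricci
flow is well known, as are the resulting gradient bounds, Lemma \ref{lesup} and
\eqref{L1} below; see \cite{Zh,MT,HN,Ba}. Recently Koirala \cite{Ko} and X.-D. Li
\cite{Li}, following Bakry and Ledoux \cite{BL}, used this cancellation to prove Gaussian
isoperimetric inequalities for conjugate heat kernel measures. Our Lemma \ref{leint} is
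an elementary relative of their functional inequality. Integrating theirs over the base
point gives a similar bound, with the Gaussian profile in place of $s(1-s)$. Our
contribution is the argument of Section 3, Step 1, which turns these bounds into
\eqref{iso}.

Section 2 contains two lemmas on the heat equation, with full proofs. The theorem is
deduced from them in Section 3.

\section{Gradient bounds for the heat equation}

The K\"ahler condition plays no role in this section. Let $g(t)$, $t\in[0,1]$, be a
smooth family of Riemannian metrics on a closed manifold $\M$, subject to two conditions.

\medskip
\emph{Assumption 1. $\partial_t g+\Ric\ge0$.}

\emph{Assumption 2. The function $H$ defined by $\partial_t\,dg(t)=H\,dg(t)$ satisfies
$|H|\le K$.}
\medskip

For the flow \eqref{krf} we have $\partial_tg+\Ric=g$ and $H=(n-R)/2$. By Property A 1,
both assumptions hold on every time interval of length one.

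Put $\Box=\partial_t-\frac12\Delta$, where $\Delta$ is the Riemannian Laplacian of
$g(t)$. For a smooth function $h$ on $\M\times[0,1]$,
\begin{equation}\label{basic}
\Box (h^2)=2h\,\Box h-|\nabla h|^2,\qquad
\frac{d}{dt}\int_\M h\,dg(t)=\int_\M(\Box h+Hh)\,dg(t).
\end{equation}
In both lemmas, $f:\M\to[0,1]$ is smooth and $v$ is the solution of
\begin{equation}\label{heat}
\Box v=0,\qquad v(\cdot,0)=f .
\end{equation}
It is smooth on $\M\times[0,1]$, and $0\le v\le1$ by the maximum principle.

\begin{lemma}\label{lesup}
Under Assumption 1, $|\nabla v|\le \dfrac1{2\sqrt t}$ on $\M\times(0,1]$.
\end{lemma}

\begin{proof}
Equation \eqref{heat} and Bochner's formula give
\begin{align*}
\partial_t|\nabla v|^2&=\langle\nabla v,\nabla\Delta v\rangle
   -(\partial_tg)(\nabla v,\nabla v),\\
\tfrac12\Delta|\nabla v|^2&=\langle\nabla v,\nabla\Delta v\rangle
   +|\Hess v|^2+\Ric(\nabla v,\nabla v).
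\end{align*}
Subtracting and using Assumption 1, we get
\begin{equation}\label{bochner}
\Box|\nabla v|^2\le-|\Hess v|^2 .
\end{equation}
Also, by \eqref{basic},
\begin{equation}\label{energy}
\Box\big(v(1-v)\big)=|\nabla v|^2 .
\end{equation}
Hence $\Box\big(t|\nabla v|^2-v(1-v)\big)\le0$. The function in parentheses is
nonpositive at $t=0$, so the maximum principle gives
$t|\nabla v|^2\le v(1-v)\le 1/4$.
\end{proof}

The next lemma controls how quickly $v$ moves away from the values $0$ and $1$.

\begin{lemma}\label{leint}
Under Assumptions 1 and 2, for every $r\in(0,1]$,
\[
\int_\M v(1-v)\,dg(r^2)\le e^K\int_\M\big(f(1-f)+r|\nabla f|\big)\,dg(0).
\]
\end{lemma}

\begin{proof}
For $\epsilon>0$ let $w=(|\nabla v|^2+\epsilon)^{1/2}$. This function is smooth, and
$|\nabla w|\le|\Hess v|$. By \eqref{basic} and \eqref{bochner},
\[
2w\,\Box w=\Box|\nabla v|^2+|\nabla w|^2\le0 .
\]
Since $H\le K$, the quantity $e^{-Kt}\int_\M w\,dg(t)$ is nonincreasing. Letting
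$\epsilon\to0$, we obtain
\begin{equation}\label{L1}
e^{-Kt}\int_\M|\nabla v|\,dg(t)\le\int_\M|\nabla f|\,dg(0).
\end{equation}
Now apply \eqref{basic} and \eqref{energy}. Bound one factor of $|\nabla v|$ by Lemma
\ref{lesup}, and the integral of the other by \eqref{L1}:
\[
\frac{d}{dt}\left(e^{-Kt}\int_\M v(1-v)\,dg(t)\right)
\le e^{-Kt}\int_\M|\nabla v|^2\,dg(t)
\le\frac1{2\sqrt t}\int_\M|\nabla f|\,dg(0).
\]
Integrating over $0<t<r^2$ proves the lemma.
\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_0$ be given by \eqref{S0}. For any $t_0\ge0$, the flow $g(t_0+t)$ has volume $V$
and satisfies Property A with the same $K$ and $\kappa$. So it suffices to prove both
inequalities at time $0$. Volumes, areas and norms with no time indicated refer to
$g(0)$.

\medskip
\emph{Step 1. The isoperimetric inequality.}
Given a smooth domain $D$, define $r>0$ by
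\begin{equation}\label{r}
r^{n-1}=2^{n+3}e^K\kappa^{-1}|\partial D|,\qquad\text{that is,}\qquad
e^Kr\,|\partial D|=\frac{\kappa}{8}\Big(\frac r2\Big)^n .
\end{equation}
We claim that
\begin{equation}\label{claim}
\min\{|D|,|\M-D|\}\le e^KVr^n .
\end{equation}
Raising this to the power $(n-1)/n$ and substituting \eqref{r} gives \eqref{iso}. The
claim is trivial if $r>1$, so assume $r\le1$.

Choose smooth functions $f_j:\M\to[0,1]$ such that $f_j\to 1_D$ in $L^1$ and
$\|\nabla f_j\|_1\to|\partial D|$. For example, take $f_j=\eta(j\rho)$ for large $j$.
Here $\rho$ is the signed distance to $\partial D$, positive in $D$, and $\eta$ is a
smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Note that $\|f_j(1-f_j)\|_1\to0$.

Let $v$ solve \eqref{heat} with $f=f_j$. By Lemma \ref{leint} and \eqref{r}, for all
large $j$,
\begin{equation}\label{small}
\int_\M v(1-v)\,dg(r^2)<\frac{3\kappa}{16}\Big(\frac r2\Big)^n .
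\end{equation}
Suppose that $v(x,r^2)=1/2$ for some $x$. By Lemma \ref{lesup}, at time $r^2$ we have
$|v-1/2|\le1/4$ on $B(x,r/2,r^2)$, and hence $v(1-v)\ge3/16$ there. By Property A 2 this
ball has volume at least $\kappa(r/2)^n$, contradicting \eqref{small}.

Since $\M$ is connected, one of the two functions $v$ and $1-v$ is therefore less than
$1/2$ on all of $\M$ at time $r^2$. Call it $h$. At that time
$h\le 2h(1-h)=2v(1-v)$. Since $h\ge0$, $\Box h=0$ and $H\ge-K$, the quantity
$e^{Kt}\int_\M h\,dg(t)$ is nondecreasing by \eqref{basic}. Together with \eqref{small},
this gives
\[
\min\{\|f_j\|_1,\|1-f_j\|_1\}\le\int_\M h\,dg(0)
\le 2e^K\int_\M v(1-v)\,dg(r^2)\le e^K\kappa r^n .
\]
Property A 2 for a unit ball shows that $\kappa\le V$. Letting $j\to\infty$ proves
\eqref{claim}.

\medskip
\emph{Step 2. The Sobolev inequality.}
This is the classical coarea argument of Federer and Fleming \cite{FF} and Maz'ya
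\cite{Ma}. Put $p=n/(n-1)$. For a smooth domain $D$,
\[
\Big\|1_D-\frac{|D|}V\Big\|_p\le|D|^{1/p}+\frac{|D|}{V}\,V^{1/p}\le2|D|^{1/p}.
\]
The left hand side is unchanged when $D$ is replaced by its complement. So by
\eqref{iso} it is at most $S_0|\partial D|$.

Let $u\in C^\infty(\M)$ have average $\bar u$, and put $D_s=\{u>s\}$. Then
\[
u-\bar u=\int_{\min u}^{\max u}\Big(1_{D_s}-\frac{|D_s|}{V}\Big)\,ds .
\]
By Sard's theorem, $D_s$ is a smooth domain with boundary $\{u=s\}$ for almost every $s$
in this range. Minkowski's inequality and the coarea formula yield
\begin{equation}\label{SP}
\|u-\bar u\|_p\le S_0\int_{\min u}^{\max u}|\partial D_s|\,ds=S_0\|\nabla u\|_1 .
\end{equation}
Finally, $\|\bar u\|_p=V^{1/p}|\bar u|\le V^{-1/n}\|u\|_1$. The triangle inequality now
gives
\[
\|u\|_p\le S_0\|\nabla u\|_1+V^{-1/n}\|u\|_1 .\qedhere
\]
\end{proof}

We close with two remarks. First, \eqref{SP} is the Sobolev--Poincar\'e inequality that
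is derived at the end of \cite{TZ} by a further use of the Green's function.

Second, the proof of \eqref{iso} and \eqref{SP} at time $0$ applies to any family $g(t)$,
$t\in[0,1]$, on a closed connected manifold of dimension $n\ge2$ that satisfies
Assumptions 1 and 2 and the volume bound in Property A 2. One example is the twisted flow
$\partial_tg=-\Ric+g+\theta$, with $\theta\ge0$, studied in \cite{FZ}. Assumption 1 is
immediate for this flow, and its volume is constant. The uniform bound for
$H=(n-R+\operatorname{tr}_g\theta)/2$ and the noncollapsing are the twisted versions of
Perelman's estimates; see \cite{CS} and \cite[Proposition 1.1]{FZ}. So the same argument
also proves \cite[Theorem 1.2]{FZ}.

\end{document}
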